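\documentclass[thm-restate]{lipics-v2021}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\hideLIPIcs
\nolinenumbers

\title{Approximating the Fréchet Distance under Affine Transformations in Near-Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{fact}[theorem]{Fact}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\eOh}{\tilde{\mathcal{O}}_\varepsilon}
\newcommand{\eps}{\varepsilon}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\trans}{\mathcal{T}}
\newcommand{\df}[1]{d_{\mathcal{F}}(#1)}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\snorm}[1]{\lVert #1 \rVert_\sigma}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\begin{document}
\maketitle

\begin{abstract}
We study approximation algorithms for the Fréchet distance between two polygonal curves of complexity $n$, one of which may be transformed. For a class of transformations with $k$ degrees of freedom, the best known exact decision algorithm takes $\tOh(n^{3k+\frac43})$ time, which is $\tOh(n^{19+\frac13})$ for the affine maps of the plane. We show that in the plane the exponent is independent of $k$ once a factor $1+\eps$ is allowed. For \emph{every} rationally parameterized class, including rigid motions, similarities and all affine maps, we solve the $(1+\eps)$-approximate decision problem in $n^2\cdot\mathrm{poly}(1/\eps,\log n,\log\Delta)$ time. Here $\Delta$ is essentially the diameter of the fixed curve divided by the threshold. The exponent $2$ is the best known even without transformations.

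We then turn to rigid motions and similarities in higher dimensions, where we obtain the exponent $14/5$ in $\reals^3$ and an exponent below $d$ in $\reals^d$ for every $d\ge3$. In the plane, we also reduce constant-factor approximation under these maps to $\Oh(n^{2/3})$ ordinary Fréchet distance computations.
\end{abstract}

\section{Introduction}

Two recordings of the same shape rarely share a coordinate system. A signature may be written larger or at a slant, a contour may be photographed from another angle, and a protein backbone has no preferred position in space. To compare such curves, one minimizes their distance over a class of transformations. We do this for the Fréchet distance, which for two fixed curves of complexity $n$ can be decided in $\Oh(n^2)$ time~\cite{AG95}. Only subpolynomial factors have been removed from this bound~\cite{CH26}. Strongly subquadratic algorithms are known for constant approximation factors~\cite{CHZ25,HWZ26,LW26}, but not for factors close to $1$.

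Transformations make the problem much more expensive. Translations were first considered by Alt, Knauer and Wenk~\cite{AKW01} and by Efrat, Indyk and Venkatasubramanian~\cite{EIV04}. Wenk~\cite{Wenk03} gave an $\tOh(n^{3k+2})$ time algorithm for any rationally parameterized class with $k$ degrees of freedom. Buchin, Buchin, Huang, Nusser and Wong~\cite{BBHNW25} lowered this to $\tOh(n^{3k+\frac43})$, by walking through an arrangement in the parameter space while maintaining reachability in a grid graph. Dynamic reachability also underlies the fastest algorithms for the discrete distance under translation~\cite{BKS15,BKN21} and for one-dimensional curves~\cite{BCDKNR25}, and it continues to be improved~\cite{KW26}. However fast the updates become, this approach remains tied to an arrangement of size $\Oh(n^{3k})$.

Approximation helps greatly for translations. The start point of a curve is a \emph{reference point} in the sense of~\cite{AAR97}, so it suffices to try a small grid of translations that nearly align the start points. This gives a $(1+\eps)$-approximation in $\Oh(n^2/\eps^2)$ time in the plane~\cite{AKW01}. For larger classes, the same device removes the translational degrees of freedom and leaves the others. For the discrete distance, Mosig and Clausen~\cite{MC05} obtained a factor close to $2$ under planar similarities in $\Oh(n^4)$ time, and Jiang, Xu and Zhu~\cite{JXZ08} gave a heuristic for rigid motions in $\reals^3$. To our knowledge, no near-quadratic approximation scheme was known for any class that contains the rotations.

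\paragraph*{Our Contribution}
We give a near-quadratic approximation scheme for every class of planar transformations in Wenk's framework. Given curves $\pi,\sigma$, a threshold $\delta>0$ and $\eps>0$, our deterministic algorithm either finds a transformation $\tau$ in the class with $\df{\pi,\tau(\sigma)}\le(1+\eps)\delta$, or certifies that none achieves $\delta$. Its running time is $n^2$ times a polynomial in $1/\eps$, $\log n$ and $\log\Delta$, where $\Delta=2+\mathrm{diam}(\pi)/\delta$ (Theorem~\ref{thm:plane}). The class may consist of the identity alone, so a smaller exponent would already be new for the ordinary Fréchet distance. For rigid motions and similarities in $\reals^3$ we obtain the exponent $14/5$ (Theorem~\ref{thm:sim}). Table~\ref{tab} compares the exponents. We do not improve the exact bounds, and we have not optimized the polynomial in $1/\eps$, whose degree is large.

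\begin{table}[h]
\centering
\begin{tabular}{lcccc}
Class & $k$ & Exact~\cite{BBHNW25} & $1+\eps$, reference point and~\cite{BBHNW25} & $1+\eps$, this paper\\\hline
Rigid motions of $\reals^2$ & 3 & $10+\frac13$ & $4+\frac13$ & $2$\\
Similarities of $\reals^2$ & 4 & $13+\frac13$ & $7+\frac13$ & $2$\\
Affine maps of $\reals^2$ & 6 & $19+\frac13$ & $13+\frac13$ & $2$\\
Rigid motions of $\reals^3$ & 6 & $19+\frac13$ & $10+\frac13$ & $2.8$\\
Similarities of $\reals^3$ & 7 & $22+\frac13$ & $13+\frac13$ & $2.8$
\end{tabular}
\caption{Exponents of $n$ in the running time of the decision problem.}
\label{tab}
\end{table}

The starting point is that five of the six degrees of freedom of a planar affine map can be guessed. We show that all good maps lie close to at most two convex polygons in the space of affine maps. The proof normalizes the convex hulls of the curves by their second moments, a classical device in image registration.

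The difficulty is to search along such a polygon. The usual combinatorial description of the Fréchet distance~\cite{AD18,AG95} has $\Theta(n^3)$ predicates. Moreover, they are not linear in the transformation, so a single predicate may change many times along a polygon with $n$ edges. We replace them by a near-quadratic number of \emph{linear} inequalities, each of which changes at most twice. The inequalities control a system of implications whose variables form a shallow tree, and this lets us process each change in polylogarithmic time. The overall plan of treating the changes as offline updates follows~\cite{BKN21,BBHNW25}.

\paragraph*{Structure}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:rules} turns the Fréchet distance into a system of implications controlled by linear inequalities. Section~\ref{sec:sweep} maintains this system along a convex curve of transformations. Section~\ref{sec:plane} proves the result for the plane, and Section~\ref{sec:sim} treats similarities in any dimension.

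\section{Preliminaries}\label{sec:prelim}

The dimension $d$ is a constant. After repeating vertices if necessary, the polygonal curves $\pi$ and $\sigma$ in $\reals^d$ both have $n\ge2$ vertices. \emph{Edge $i$} of $\pi$ is the segment $\pi_i\pi_{i+1}$. A \emph{matching} of two curves is a pair of continuous non-decreasing parameterizations of them by $[0,1]$, and its \emph{width} is the largest Euclidean distance between matched points. The Fréchet distance $d_{\mathcal F}$ is the smallest width of a matching. It satisfies the triangle inequality. It is at least the distance between the start points, and at least the Hausdorff distance between the convex hulls.

Let $Q$ be a curve with vertices $q_1,\dots,q_n$. An \emph{interleaving} is a sequence of integers $1=s_1\le s_2\le\dots\le s_n=n-1$. It \emph{assigns} $q_w$ to edge $s_w$ of $\pi$, and it assigns $\pi_i$ to edge $w$ of $Q$ if $s_w<i\le s_{w+1}$. An edge of either curve is \emph{$\delta$-valid} if the vertices assigned to it have \emph{partners} on the edge, each within distance $\delta$ of its vertex, that appear in the same order as the vertices.

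\begin{fact}[Alt and Godau~\cite{AG95}]\label{fact:inter}
We have $\df{\pi,Q}\le\delta$ if and only if $|\pi_1-q_1|\le\delta$, $|\pi_n-q_n|\le\delta$, and some interleaving makes all edges of both curves $\delta$-valid.
\end{fact}

This restates the characterization by monotone paths in the freespace diagram. The interleaving lists the cells visited by the path, the partners are its crossings with cell boundaries, and the freespace is convex in each cell. In particular, every matching induces an interleaving and partners. Validity can be checked in pairs.

\begin{observation}\label{obs:pairs}
Suppose that for any two vertices $p,p'$ assigned to an edge, with $p$ equal to or before $p'$, the edge has points $y,y'$ with $|y-p|\le\delta$, $|y'-p'|\le\delta$, and $y$ not after $y'$. Then the edge is $\delta$-valid.
\end{observation}
\begin{proof}
Each vertex has an interval of admissible partners. Give each vertex the latest of the starting points of its own interval and the intervals of its predecessors.
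\end{proof}

The affine maps of $\reals^d$ form a vector space of dimension $d^2+d$. A \emph{class} $\trans$ is a subset of this space defined by a first-order formula over the reals of constant size. Every rationally parameterized class in the sense of~\cite{BBHNW25,Wenk03} is of this form. We work in the real RAM, and make the usual assumption that formulas of constant size can be decided and solved in constant time~\cite{BPR06}.

\begin{definition}
Fix $\delta>0$ and $0<\eps\le1$. An affine map $\tau$ is \emph{feasible} if $\df{\pi,\tau(\sigma)}\le\delta$. The \emph{approximate decision problem} for $\trans$ is to either return a map $\tau\in\trans$ with $\df{\pi,\tau(\sigma)}\le(1+\eps)\delta$, or correctly report that no map in $\trans$ is feasible.
\end{definition}

If the optimum is known to lie in $[\delta_0,\delta_1]$ with $\delta_0>0$, then binary search over the thresholds $(1+\eps)^j\delta_0$ turns a decision algorithm into an approximation of the optimum. We write $\eta=\eps\delta$ and $\Delta=2+\mathrm{diam}(\pi)/\delta$. The notation $\eOh(\cdot)$ hides factors polynomial in $1/\eps$, $\log n$ and $\log\Delta$, while constants in $\Oh(\cdot)$ depend only on $d$ and the size of the formula. It suffices to achieve distance $\delta+\Oh(\eta)$, since we can rescale $\eps$.

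For an affine map $\tau$, let $\snorm{\tau}=\max_w|\tau(\sigma_w)|$. Then $\df{\tau(\sigma),\tau'(\sigma)}\le\snorm{\tau-\tau'}$. We also fix a \emph{frame} $v_0,\dots,v_r$ of $\sigma$. Here $v_0=\sigma_1$, each $v_j$ is a vertex farthest from the affine hull of the previous ones, and $r$ is the dimension of the affine hull of $\sigma$. If a vertex of $\sigma$ is written as an affine combination of the frame, then back substitution shows that $v_j$ has a coefficient of absolute value at most $2^{r-j}$ for $j\ge1$. Hence $\snorm{\tau}=\Theta(\max_j|\tau(v_j)|)$.

\section{From freespace reachability to rule systems}\label{sec:rules}

In this section, $\tau$ is an arbitrary affine map, $Q=\tau(\sigma)$, and $q_w=\tau(\sigma_w)$. Note that $q_w$ depends linearly on $\tau$. We encode the search for a valid interleaving as follows.

\begin{definition}\label{def:rules}
A \emph{rule system} has a variable $x_v\in\{0,\dots,W\}$ for each node $v$ of a rooted tree with root $\rho$. A \emph{rule} $(u,a)\to(v,b)$ states that $x_u\ge a$ implies $x_v\ge b$. It is allowed only if $u=v$, or one of $u,v$ is an ancestor of the other. The system is \emph{satisfiable} if some assignment with $x_\rho=0$ obeys all rules.
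\end{definition}

A \emph{test} is a strict or non-strict linear inequality in the coefficients of $\tau$. Each of our rules is specified by a \emph{slot}. This is a list of $\eOh(1)$ tests whose outcomes determine, in $\eOh(1)$ time, either one rule or no rule. The slots do not depend on $\tau$.

Let $C=\lceil1/\eps\rceil+2$, $K=2C+1$ and $W=(n+1)K$. Our tree is a balanced binary search tree on $\{1,\dots,n\}$, placed below an extra root $\rho$. In a search tree, one of $w$ and $w+1$ is always an ancestor of the other. An assignment encodes the sequence $s_w=\lfloor x_w/K\rfloor$. The following \emph{order rules} hold exactly if this sequence is an interleaving:
\begin{gather*}
(\rho,0)\to(1,K),\qquad(1,2K)\to(\rho,1),\qquad(\rho,0)\to(n,(n-1)K),\qquad(n,nK)\to(\rho,1),\\
(w,eK)\to(w+1,eK)\quad\text{for }1\le w<n\text{ and }1\le e\le n.
\end{gather*}

Fix a convex polytope $B$ with $\eps^{-\Oh(1)}$ facets that contains the ball of radius $\delta$ about the origin and lies in the ball of radius $\delta+\eta$. The \emph{endpoint rule} $(\rho,0)\to(\rho,1)$ is present unless $\pi_1\in q_1+B$ and $\pi_n\in q_n+B$.

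\paragraph*{Rules for the edges of $\pi$}
We cannot afford to compare all pairs of vertices of $Q$ along each edge of $\pi$. Instead, we compare two vertices through their lowest common ancestor $m$ in the tree. The remainder of $x_m$ modulo $K$ records roughly where the partner of $q_m$ lies, measured relative to $q_m$ itself.

Fix an edge $e$ of $\pi$ and its unit direction $u$, chosen arbitrarily if the edge has length zero. The \emph{coordinate} of a point $p$ is $\ip{p,u}$. Let $I(w,e)$ be the interval of coordinates of those points of edge $e$ that lie in $q_w+B$. For a node $m$ and $c\in\{0,\dots,2C\}$, define the threshold
\[
t(m,e,c)=\ip{q_m,u}+(c-C)\eta.
\]
For every $w$ in the subtree of $m$, including $w=m$, we create the following \emph{$\pi$-rules}.
\begin{itemize}
\item[(L)] If $w\le m$, the rule $(w,eK)\to(m,eK+c)$ is present exactly if $I(w,e)$ has no element smaller than $t(m,e,c)$.
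\item[(R)] If $w\ge m$, the rule $(m,eK+c)\to(w,(e+1)K)$ is present exactly if $I(w,e)$ has no element that is at least $t(m,e,c)$.
\end{itemize}
There are $\Oh(n^2\log n/\eps)$ such slots. The existence of an element as in (L) or (R) is the solvability of $\eps^{-\Oh(1)}$ linear inequalities in $\tau$ and one further variable, the position on the edge. Eliminating this variable leaves $\eps^{-\Oh(1)}$ tests.

\begin{lemma}\label{lem:pi}
\begin{enumerate}
\item If an interleaving makes all edges of $\pi$ $\delta$-valid, then it is encoded by an assignment that obeys all $\pi$-rules.
\item If an assignment obeys the order rules and the $\pi$-rules, then its interleaving makes all edges of $\pi$ $(\delta+2\eta)$-valid.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, let $y_m\in I(m,s_m)$ be the coordinate of the partner of $q_m$. Let $c_m$ be the largest $c$ with $t(m,s_m,c)\le y_m$, which exists since $C\eta\ge\delta$. Set $x_m=s_mK+c_m$.

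Suppose that a rule (L) is present and its premise $s_w\ge e$ holds. If $s_m>e$, its conclusion holds. Otherwise $s_w=s_m=e$, so $y_m\ge y_w\ge t(m,e,c)$ and $c_m\ge c$. Next, suppose that the premise of a rule (R) holds and its conclusion fails. Then $s_m=s_w=e$ and $c_m\ge c$. Hence $y_w\ge y_m\ge t(m,e,c)$, and the rule is not present.

For the second claim, let $w\le w'$ be assigned to edge $e$, and let $m$ be their lowest common ancestor. Then $w\le m\le w'$, so $m$ is assigned to $e$ as well. For no $c$ can rule (L) for $w$ and rule (R) for $w'$ both be present, as together they would force $s_{w'}>e$. Taking $w=w'$ shows that the intervals are non-empty, and we write $I(w,e)=[l_w,r_w]$. In general, we conclude that no threshold of $m$ lies in $(r_{w'},l_w]$.

Let $t^-=t(m,e,0)$ and $t^+=t(m,e,2C)$. Since $C\eta\ge\delta+2\eta$, we have $t^-<l_m\le r_m<t^+$. The pairs $(w,m)$ and $(m,w')$ also have lowest common ancestor $m$. Applying the conclusion above to them gives $l_w<t^+$ and $r_{w'}\ge t^-$. Thus $(r_{w'},l_w]$ is empty or lies between two consecutive thresholds, so $l_w\le r_{w'}+\eta$. The points of the edge with coordinates $l_w$ and $\max\{l_w,r_{w'}\}$ are therefore within $\delta+2\eta$ of $q_w$ and $q_{w'}$, respectively. Observation~\ref{obs:pairs} completes the proof.
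\end{proof}

\paragraph*{Rules for the edges of $Q$}
The distance from a vertex of $\pi$ to an edge of $Q$ cannot be bounded by tests, because both endpoints of the edge move. However, an edge that is matched to a part of $\pi$ must run along one of a few lines that depend only on $\pi$. Grids at exponentially growing distances are used in a similar way by Driemel and Har-Peled~\cite{DH13}.

\begin{lemma}\label{lem:lines}
In $\eOh(n^2)$ time we can compute, for each $i$, a set $\mathcal L_i$ of $\eOh(1)$ directed lines with the following property. If a segment $ab$ has Fréchet distance at most $\delta$ from a subcurve of $\pi$ that passes through vertex $i$, then some $\ell\in\mathcal L_i$ with direction $u$ is within distance $\eta$ of both $a$ and $b$, and satisfies $\ip{a,u}\le\ip{b,u}$.
\end{lemma}
\begin{proof}
For each $\lambda=2^j\delta\le\mathrm{diam}(\pi)$ with $j\ge0$, walk from $\pi_i$ along $\pi$ in both directions, and mark the first point at distance $\lambda$ from $\pi_i$, if there is one. Mark $\pi_i$ as well. Around each marked point, choose $\eps^{-\Oh(1)}$ grid points so that every point within distance $2\delta$ of it is within $\eta/100$ of a grid point. Let $\mathcal L_i$ consist of the lines through a grid point of $\pi_i$ and any other grid point, in both orientations.

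Fix a matching of width at most $\delta$ between $ab$ and the subcurve. Let $y\in ab$ be matched to $\pi_i$, and let $D=\max\{|a-\pi_i|,|b-\pi_i|\}$, so that $|a-b|\le2D$. We find a point $y'$ on a line through $a$ and $b$ that is within $2\delta$ of a marked point and has $|y'-y|\ge D/20$. If $D\le10\delta$, take $y'$ at distance $\delta$ from $y$. Otherwise, pick $\lambda=2^j\delta$ in $[D/4,D/2]$. One end of the subcurve has distance at least $D-\delta\ge\lambda$ from $\pi_i$, so the subcurve contains a marked point at distance $\lambda$. Let $y'$ be matched to this point. Then $|y'-y|\ge\lambda-2\delta\ge\lambda/5\ge D/20$.

In both cases $a$ and $b$ have the form $y+t(y'-y)$ with $|t|\le40$. The line through grid points near $y$ and $y'$ therefore passes within $81\eta/100$ of both. One of its two orientations is as required.
\end{proof}

Consider $\ell\in\mathcal L_i$ with direction $u$, and again call $\ip{p,u}$ the coordinate of $p$. Let $I_\ell(j)$ be the interval of coordinates of the points of $\ell$ within distance $\delta+\eta$ of $\pi_j$. We discard $\ell$ if $I_\ell(i)$ is empty. Otherwise, let $J(i,\ell)$ be the largest $j$ such that each of $I_\ell(i),I_\ell(i+1),\dots,I_\ell(j)$ has an element that is at least $\min I_\ell(i)$. All these values are independent of $\tau$, and we compute them in $\eOh(n^2)$ total time.

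We say that $\ell$ \emph{fits} the pair $(w,i)$ if the following conditions hold, where $\alpha=\ip{q_w,u}$ and $\beta=\ip{q_{w+1},u}$.
\begin{itemize}
\item Along each axis of a fixed orthonormal basis of $u^\perp$, both $q_w$ and $q_{w+1}$ deviate from $\ell$ by at most $\eta$.
\item We have $\alpha\le\beta$, and $I_\ell(i)$ meets $[\alpha,\beta]$.
\end{itemize}
These are $\Oh(1)$ tests. Let $J(w,i)$ be the maximum of $J(i,\ell)$ over the lines $\ell\in\mathcal L_i$ that fit $(w,i)$, and let $J(w,i)=i-1$ if there is no such line. For $1\le w<n$ and $1<i<n$, we create one slot, which holds the \emph{$Q$-rule}
\[
\bigl(w+1,\,(J(w,i)+1)K\bigr)\to(w,\,iK).
\]
It states that $s_w<i$ implies $s_{w+1}\le J(w,i)$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item If an interleaving is induced by a matching of width at most $\delta$, then every assignment that encodes it obeys all $Q$-rules.
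\item If an assignment obeys the order rules and the $Q$-rules, then its interleaving makes all edges of $Q$ $(\delta+\Oh(\eta))$-valid.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, suppose that $s_w<i$ and $s_{w+1}\ge j$ for $j=J(w,i)+1$. Then $\pi_i,\dots,\pi_j$ are assigned to edge $w$. Let $\ell$ be the line given by Lemma~\ref{lem:lines} for this edge. Project the partners of $\pi_i,\dots,\pi_j$ onto $\ell$. Each moves by at most $\eta$, and their coordinates form a non-decreasing sequence in $[\alpha,\beta]$. Hence $\ell$ fits $(w,i)$ and $J(i,\ell)\ge j$, which contradicts the choice of $j$.

For the second claim, let $i\le j$ be assigned to edge $w$. The rule for $(w,i)$ gives $j\le s_{w+1}\le J(w,i)$, so some fitting line $\ell$ has $J(i,\ell)\ge j$. The edge covers exactly the coordinates in $[\alpha,\beta]$, in non-decreasing order, and each of its points is within $\sqrt d\,\eta$ of $\ell$. Let $y=\max\{\alpha,\min I_\ell(i)\}$. This value lies in $I_\ell(i)\cap[\alpha,\beta]$, so $\pi_i$ is within $\delta+\Oh(\eta)$ of a point of the edge with coordinate $y$.

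The same argument for the pair $(w,j)$ shows that $\pi_j$ is within $\delta+\Oh(\eta)$ of the edge. It is therefore within $\delta+\Oh(\eta)$ of a point of $\ell$ with some coordinate $y''\in[\alpha,\beta]$. If $y''\ge y$, then the points of the edge with coordinates $y$ and $y''$ are as required by Observation~\ref{obs:pairs}. Otherwise $y>\alpha$, so $y=\min I_\ell(i)$, and $I_\ell(j)$ has an element $y'\ge y$. Now $y''<y\le y'$. By convexity of the distance, $\pi_j$ is within $\delta+\Oh(\eta)$ of the point of $\ell$ with coordinate $y$, and we can use one point of the edge for both vertices.
\end{proof}

Let $\mathcal S(\tau)$ consist of the order rules, the endpoint rule, the $\pi$-rules and the $Q$-rules. Combining Fact~\ref{fact:inter} with Lemmas~\ref{lem:pi} and~\ref{lem:Q} gives the main lemma of this section.

\begin{lemma}\label{lem:linear}
In $\eOh(n^2)$ time we can construct $\eOh(n^2)$ slots that define a rule system $\mathcal S(\tau)$ for every affine map $\tau$. Its tree has $\Oh(n)$ nodes and depth $\Oh(\log n)$, and $W=\Oh(n/\eps)$. If $\df{\pi,\tau(\sigma)}\le\delta$, then $\mathcal S(\tau)$ is satisfiable. If $\mathcal S(\tau)$ is satisfiable, then $\df{\pi,\tau(\sigma)}\le\delta+\Oh(\eta)$.
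\end{lemma}

\section{From rule systems to convex families of transformations}\label{sec:sweep}

We now maintain the satisfiability of $\mathcal S(\tau)$ while $\tau$ moves. We first handle insertions of rules, by eliminating the variables from the leaves upwards as in nested dissection~\cite{LRT79}. The key point is that one new rule creates only one relevant new implication between any two variables.

\begin{lemma}\label{lem:insert}
Consider a rule system on a tree with $\Oh(n)$ nodes and depth $h\ge1$. After $\Oh(nhW)$ preprocessing time, we can insert a rule and decide satisfiability in $\Oh(h^2\log W)$ worst-case time.
\end{lemma}
\begin{proof}
Form a directed graph with a vertex $(v,a)$ for each node $v$ and value $a$. The vertices of $v$ make up \emph{row $v$}. The graph has the \emph{row arcs} $(v,a)\to(v,a-1)$ and one arc for each rule. We begin by inserting the vacuous rules $(\rho,0)\to(v,0)$, which we count as ordinary insertions. The system is then satisfiable if and only if $(\rho,1)$ is not reachable from $(\rho,0)$. Indeed, a solution has $x_v\ge a$ for every reachable vertex $(v,a)$. Conversely, giving each variable its largest reachable value obeys all rules.

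A \emph{detour at $v$} is a path, other than a single row arc, that has one end in row $v$, has its other end in row $v$ or in the row of an ancestor of $v$, and has all interior vertices in rows of proper descendants of $v$. At each node $v$ we store \emph{shortcuts} $(u,b)\to(u',b')$, where $v\in\{u,u'\}$ and the other node is $v$ or an ancestor of $v$. We maintain two invariants.
\begin{enumerate}
\item For every shortcut, the graph has a path between its ends.
\item For every detour at $v$ from $(u,a)$ to $(u',a')$, some shortcut $(u,b)\to(u',b')$ at $v$ has $b\le a$ and $b'\ge a'$.
\end{enumerate}
By the invariants, the system is unsatisfiable if and only if $\rho$ stores a shortcut from $(\rho,0)$ to a positive value.

The shortcuts from row $v$ to an ancestor $u$ are kept in a tree of prefix maxima. Given $c$, it returns the largest value of $u$ reached by a shortcut that starts at a value at most $c$. Shortcuts in the opposite direction are kept symmetrically. A shortcut $(v,b)\to(v,b')$ with $b<b'$ is recorded by covering the interval $[b,b']$ in a segment tree. With row arcs and such shortcuts, the largest value reachable from $a$ is the first $c\ge a$ for which $[c,c+1]$ is not covered. The smallest value that reaches $a$ is found symmetrically. Each of these operations takes $\Oh(\log W)$ time.

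Suppose that a rule $r$ is inserted. Let $v_0$ be the deeper of its two nodes, and let $v_0,v_1,\dots,v_t=\rho$ be the path to the root. Only detours at these nodes can use $r$. An \emph{$i$-exit} is a path in the old graph, possibly of length zero, that starts at the head of $r$, ends in one of the rows $v_i,\dots,v_t$, and has all other vertices in rows of proper descendants of $v_i$. For $u\in\{v_i,\dots,v_t\}$ we compute a value $\out_i[u]$, possibly $-\infty$, with two properties. If it is finite, then $(u,\out_i[u])$ is reachable from the head of $r$. Moreover, no $i$-exit ends in row $u$ at a larger value. Symmetrically, we define \emph{$i$-entries}, which end at the tail of $r$, and values $\inn_i[u]$ that bound their starting values from below.

The only $0$-exit is the head of $r$ itself, which gives $\out_0$. Now consider an $(i+1)$-exit that ends in row $u$. Every arc joins rows that are equal or related by ancestry, so all vertices but the last lie in the subtree of $v_i$. If the path avoids row $v_i$, then it is an $i$-exit. Otherwise, it consists of an $i$-exit to row $v_i$, then row arcs and old detours from row $v_i$ to itself, and finally an old detour from row $v_i$ to row $u$. Accordingly, let $c$ be the largest value reachable from $\out_i[v_i]$ by row arcs and shortcuts within row $v_i$. We set $\out_{i+1}[u]$ to the larger of $\out_i[u]$ and the best value of $u$ reached by a shortcut from $v_i$ that starts at a value at most $c$. Both properties follow from the invariants. The values $\inn_{i+1}[u]$ are computed symmetrically.

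It remains to restore the second invariant. We may assume that a new detour at $v_i$ uses $r$ only once. It then consists of an $i$-entry, the arc $r$, and an $i$-exit. So it suffices to store at $v_i$ the shortcuts $(u,\inn_i[u])\to(u',\out_i[u'])$ for the $\Oh(h)$ pairs with $v_i\in\{u,u'\}$ and finite values. These also satisfy the first invariant. We perform $\Oh(h)$ operations at each of the $\Oh(h)$ nodes.
\end{proof}

Deletions are handled by the standard divide and conquer over time, in the spirit of~\cite{Epp94}.

\begin{lemma}\label{lem:offline}
Given a sequence of $U\ge n$ insertions and deletions of rules in advance, we can decide satisfiability after each of them in $\Oh(nhW+Uh^2\log W\log U)$ total time.
\end{lemma}
\begin{proof}
Build a balanced binary tree over the $U$ points in time. Attach each inserted rule to the $\Oh(\log U)$ nodes that partition its lifetime. Traverse this tree depth first. When entering a node, insert its rules by Lemma~\ref{lem:insert} and log all changes to the memory. When leaving it, undo these changes. At each leaf, exactly the rules of that point in time are present.
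\end{proof}

We can now search the following sets of transformations.

\begin{definition}
A \emph{convex family} is a set of affine maps $\{\tau_0+z_1\tau_1+z_2\tau_2: z\in\Gamma\}$, where $\Gamma\subset\reals^2$ is a point, a circle, or the boundary of a convex polygon with $\Oh(n)$ edges. A collection of convex families \emph{covers} a map $\tau$ if one of their members $\tau'$ satisfies $\snorm{\tau-\tau'}=\Oh(\delta)$.
\end{definition}

The members need not belong to $\trans$, and the error is only required to be a fixed multiple of~$\delta$.

\begin{lemma}\label{lem:cover}
Given $M\ge1$ convex families that cover all feasible maps in a class $\trans$, we can solve the approximate decision problem for $\trans$ in $\eOh(Mn^2)$ time.
\end{lemma}
\begin{proof}
Call two maps \emph{close} if they differ by at most $\eta$ at each vertex $v_j$ of the frame. Close maps satisfy $\snorm{\tau-\tau'}=\Oh(\eta)$. Choose the images of the frame in all possible ways from a grid of spacing $\eta/\sqrt d$ in a ball of radius $\Oh(\delta)$ about the origin. This gives $\eps^{-\Oh(1)}$ affine maps, and we add each of them to each family. We obtain $M\eps^{-\Oh(1)}$ convex families, and every feasible map in $\trans$ is close to one of their members. Such a member $\tau'$ has $\df{\pi,\tau'(\sigma)}\le\delta'$, for a fixed $\delta'=\delta+\Oh(\eta)$. Construct the slots of Lemma~\ref{lem:linear} for the threshold $\delta'$.

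Consider one family with curve $\Gamma$. Every test restricts to a linear inequality in $z$. As $\Gamma$ is convex, its outcome changes at most twice along $\Gamma$, and we find these places in $\Oh(\log n)$ time. Let $Z\subseteq\Gamma$ be the set of parameters whose map is close to some map in $\trans$. On a circle, or on one edge of a polygon, $Z$ is defined by a formula of constant size. Hence $Z$ consists of $\Oh(n)$ points and arcs, which we can compute.

Sorting all these breakpoints cuts $\Gamma$ into $\eOh(n^2)$ points and open arcs. On each piece, the rule system and membership in $Z$ are constant. We walk once around $\Gamma$ and recompute a slot whenever one of its tests changes. Including the initial rules, this produces $\eOh(n^2)$ insertions and deletions. Lemma~\ref{lem:offline} then decides satisfiability on all pieces in $\eOh(n^2)$ time.

If a piece in $Z$ has a satisfiable system, we pick a member $\tau'$ in this piece and return a map $\tau\in\trans$ close to it. By Lemma~\ref{lem:linear}, we have $\df{\pi,\tau(\sigma)}\le\delta+\Oh(\eta)$. If $\trans$ contains a feasible map, then the member close to it lies in such a piece. So if no family has such a piece, we correctly report that no map in $\trans$ is feasible.
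\end{proof}

\section{Fréchet distance under transformations of the plane}\label{sec:plane}

By Lemma~\ref{lem:cover}, it remains to cover the feasible maps by few convex families. A convex body is \emph{isotropic} if the uniform distribution on it has mean zero and the identity as its covariance matrix. Every convex body with non-empty interior has an isotropic affine image. For a polygon, we can compute it in linear time from a triangulation.

\begin{fact}[Kannan, Lovász and Simonovits~\cite{KLS95}]\label{fact:kls}
An isotropic convex body in the plane contains the disk of radius $1$ about the origin, and is contained in the disk of radius $3$.
\end{fact}

\begin{observation}\label{obs:stable}
Let $Y\subset\reals^2$ be isotropic, and let a convex set $X$ have Hausdorff distance at most $\kappa\le1/2$ from $Y$. Then $X$ has covariance matrix $I+\Oh(\kappa)$.
\end{observation}
\begin{proof}
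The support function of $Y$ is at least $1$ on unit vectors, and that of $X$ differs from it by at most $\kappa$. Hence $(1-\kappa)Y\subseteq X\subseteq(1+\kappa)Y$. Since $Y$ is bounded, the integrals of all monomials of degree at most two over $X$ and $Y$ differ by $\Oh(\kappa)$.
\end{proof}

For $z\in\reals^2$, let $z^\perp$ be $z$ rotated by a right angle. The next lemma shows that the first row of the matrix of a feasible map lies near a convex polygon, and that it nearly determines the rest of the map.

\begin{lemma}\label{lem:affine}
For $d=2$, we can compute in $\Oh(n\log n)$ time at most two convex families that cover all feasible affine maps.
\end{lemma}
\begin{proof}
Let $H_\pi$ and $H_\sigma$ be the convex hulls of the curves. Let $\tau(q)=Aq+b$ be feasible. Then $|\tau(\sigma_1)-\pi_1|\le\delta$, and $\tau(H_\sigma)$ has Hausdorff distance at most $\delta$ from $H_\pi$.

If $H_\sigma$ is a point, then the constant map to $\pi_1$ covers $\tau$. Suppose that $H_\sigma$ is a segment $vv'$. The length of $y=\tau(v')-\tau(v)$ is within $2\delta$ of $\mathrm{diam}(\pi)$. Consider the maps that send $\sigma_1$ to $\pi_1$ and whose linear part sends $v'-v$ to a vector of length $\mathrm{diam}(\pi)$ and $(v'-v)^\perp$ to zero. They form a convex family that covers $\tau$.

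Now let $H_\sigma$ have an interior. Composition with a fixed invertible affine map takes convex families to convex families, so we may assume that $H_\sigma$ is isotropic. In the plane of $\pi$, we choose orthonormal coordinates in which the covariance matrix of $H_\pi$ is $\mathrm{diag}(R^2,w^2)$ with $R\ge w$. If $H_\pi$ has no interior, we put it on the first axis and set $w=0$. Let $a_1$ and $a_2$ be the rows of $A$. We first show that
\begin{equation}\label{eq:rows}
a_2=\pm\lambda a_1^\perp+\Oh(\delta)
\end{equation}
for a number $\lambda\in[0,1]$ that does not depend on $\tau$. Let $\kappa_0$ be a small constant.

Suppose that $w<\delta/\kappa_0$. By Fact~\ref{fact:kls}, the vertical extent of $H_\pi$ is at most $6w$, so that of $\tau(H_\sigma)$ is $\Oh(\delta)$. Since $H_\sigma$ contains the unit disk, $|a_2|=\Oh(\delta)$. Thus \eqref{eq:rows} holds with $\lambda=0$.

Suppose that $w\ge\delta/\kappa_0$, and put $\kappa=\delta/w$. Apply the map $N=\mathrm{diag}(1/R,1/w)$, which stretches distances by at most $1/w$. It makes $H_\pi$ isotropic up to a translation, and it takes $\tau(H_\sigma)$ to a body within Hausdorff distance $\kappa$ of $N H_\pi$. The covariance matrix of this body is $(NA)(NA)^T$, which equals $I+\Oh(\kappa)$ by Observation~\ref{obs:stable}. Hence the vectors $a_1/R$ and $a_2/w$ have length $1+\Oh(\kappa)$ and inner product $\Oh(\kappa)$. In the plane, this implies $a_2/w=\pm a_1^\perp/R+\Oh(\kappa)$. Multiplying by $w$ gives \eqref{eq:rows} with $\lambda=w/R$.

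Next we locate $a_1$. Define the norm
\[
\nu(a)=\max_{q,q'\in H_\sigma}\ip{a,q-q'}.
\]
By Fact~\ref{fact:kls}, we have $\nu(a)\ge2|a|$. Let $X$ be the horizontal extent of $H_\pi$, and let $\Gamma=\{z:\nu(z)=X\}$. If $X=0$, this is a point. Otherwise it is the boundary of a scaled copy of the polar of $H_\sigma-H_\sigma$, which is a convex polygon with $\Oh(n)$ edges that we can compute in $\Oh(n\log n)$ time. The horizontal extent of $\tau(H_\sigma)$ is $\nu(a_1)$, so $|\nu(a_1)-X|\le2\delta$. Let $z$ be the point of $\Gamma$ on the ray through $a_1$, or any point of $\Gamma$ if $a_1=0$. Then $\nu(z-a_1)\le2\delta$, and hence $|z-a_1|\le\delta$.

Our two families, one for each sign, consist of the maps
\[
\tau^\pm_z(q)=\pi_1+\bigl(\ip{z,q-\sigma_1},\ \pm\lambda\ip{z^\perp,q-\sigma_1}\bigr),\qquad z\in\Gamma.
\]
They depend affinely on $z$. For the point $z$ chosen above and the sign from \eqref{eq:rows}, the matrices of $\tau$ and $\tau^\pm_z$ differ by $\Oh(\delta)$, and the maps differ by at most $\delta$ at $\sigma_1$. As $H_\sigma$ has diameter at most $6$, we get $\snorm{\tau-\tau_z^\pm}=\Oh(\delta)$.
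\end{proof}

The two families cover the feasible maps of every class at once. Combining Lemmas~\ref{lem:cover} and~\ref{lem:affine}, we obtain our main result.

\begin{theorem}\label{thm:plane}
For every class of affine maps of the plane, and in particular for every rationally parameterized class, the Fréchet distance under transformations can be $(1+\eps)$-approximately decided in $n^2\cdot\mathrm{poly}(1/\eps,\log n,\log\Delta)$ time.
\end{theorem}

\begin{remark}\label{rem:discrete}
The theorem also holds for the discrete Fréchet distance, without the dependence on $\Delta$. The discrete distance is at least the continuous one, so the same families cover the feasible maps, and only Lemma~\ref{lem:linear} must be replaced. Let $x_w$ be the index of the first vertex of $\pi$ that is coupled with $q_w$. Order rules enforce $1=x_1\le\dots\le x_n\le n$ and $x_{n+1}=n+1$. A coupling of width at most $\delta$ exists exactly if, for some such sequence, each $q_w$ is within $\delta$ of all $\pi_i$ with $i=x_w$ or $x_w<i<x_{w+1}$. So whenever $\pi_i\notin q_w+B$, we add the rules $(w,i)\to(w,i+1)$ and $(w+1,i+1)\to(w,i+1)$.
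\end{remark}

\section{Fréchet distance under similarities}\label{sec:sim}

A \emph{similarity} of $\reals^d$ is a map $q\mapsto b+\mu Uq$, where $\mu\ge0$ and $U$ is orthogonal. Rigid motions are the main special case. We guess $U$ one axis at a time, by guessing the image of a far point of $\sigma$, as is done for point sets in~\cite{GMO99}. For curves, this image could a priori lie anywhere on a long edge. We limit the options by using the \emph{first} point of $\sigma$ at a carefully chosen distance. Let $\beta_m=1-\frac1{2m-1}$.

\begin{lemma}\label{lem:first}
Let $m\ge2$ and $R,\gamma>0$, and let $P$ be a curve in $\reals^m$ with $n$ vertices that starts at the origin. In $\Oh(n\log n)$ time we can compute a radius $r\in[R/2,R]$ and a set $F$ of $\Oh(n^{\beta_m})$ points with the following property. If a curve $Q$ starts at the origin, reaches norm $R$, and has $\df{P,Q}\le\gamma$, then its first point of norm $r$ is within $\Oh(\gamma)$ of a point of $F$.
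\end{lemma}
\begin{proof}
If $R\le12n^{2/(2m-1)}\gamma$, take $r=R$ and let $F$ be a $\gamma$-net of the sphere of radius $R$. It has $\Oh(1+(R/\gamma)^{m-1})=\Oh(n^{\beta_m})$ points.

Assume that $R$ is larger. If $P$ never reaches norm $R-\gamma$, then no such $Q$ exists. Otherwise, for $r\in[R/2,3R/4]$, let the \emph{window} of $r$ be the subcurve of $P$ from its first point of norm $r-\gamma$ to its first point of norm $r+2\gamma$. Let $q$ be the first point of $Q$ of norm $r$, and let $p$ be matched to $q$. The norm of $p$ is within $\gamma$ of $r$, so $p$ is not before the window. It is not after the window either, since the end of the window is matched to a point of norm more than $r$, which comes after $q$. Thus we can let $F$ consist of points spaced $\gamma$ apart on those parts of the window whose norm is within $\gamma$ of $r$. It remains to choose $r$.

Suppose that $R\le100n\gamma$. Take $\Theta(R/\gamma)$ radii spaced $3\gamma$ apart. Their windows overlap only in their endpoints, so one of them meets $\Oh(n\gamma/R)$ edges. A line meets the shell of norms in $[r-\gamma,r+\gamma]$ in at most two segments of length $\Oh(\sqrt{R\gamma})$. Hence $|F|=\Oh(n\sqrt{\gamma/R})=\Oh(n^{\beta_m})$.

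Suppose that $R>100n\gamma$. Consider the norms of the vertices and the distances from the origin to the lines through the edges. These are at most $2n$ values, so some $r\in[R/2,3R/4]$ differs from all of them by at least $R/(24n)>4\gamma$. At the start of its window, the norm increases along an edge. By convexity it keeps increasing up to the next vertex, whose norm exceeds $r+2\gamma$. So the window lies on one edge, whose line has distance $h\le r-R/(24n)$ from the origin. The length of the window is
\[
\sqrt{(r+2\gamma)^2-h^2}-\sqrt{(r-\gamma)^2-h^2}=\Oh\Bigl(\frac{R\gamma}{\sqrt{R^2/n}}\Bigr)=\Oh(\gamma\sqrt n).
\]
Hence $|F|=\Oh(\sqrt n)=\Oh(n^{\beta_m})$.
\end{proof}

\begin{lemma}\label{lem:simcover}
For $d\ge3$, the feasible similarities are covered by $\Oh(n^{\beta_3+\dots+\beta_d})$ convex families, computable in $\Oh(n^{1+\beta_3+\dots+\beta_d}\log n)$ time. For $d=2$, they are covered by $\Oh(n^{2/3})$ single maps, computable in $\Oh(n\log n)$ time.
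\end{lemma}
\begin{proof}
Move both start points to the origin. If one of the curves is a single point, then the zero map covers all feasible maps. Otherwise, scale $\sigma$ so that both curves have the same maximum norm $R_0$. A feasible map $q\mapsto b+\mu Uq$ then has $|b|\le\delta$ and $|\mu-1|R_0\le2\delta$. So it differs from $U$ by at most $3\delta$ on $\sigma$, and $\df{\pi,U\sigma}\le4\delta$. It suffices to cover every orthogonal $U$ with this property.

We build a search tree. A node at depth $j$ holds orthonormal vectors $e_1,\dots,e_j$ and orthonormal vectors $f_1,\dots,f_j$. It is \emph{right} for $U$ if some orthogonal $U_j$ maps each $e_i$ to $f_i$ and has $\snorm{U_j-U}\le c_j\delta$, where the $c_j$ are constants. The root is right for every $U$.

To expand a node at depth $j\le d-2$, let $\sigma'$ and $\pi'$ be the projections of $\sigma$ and $\pi$ onto the orthogonal complements of the $e_i$ and of the $f_i$, respectively. These spaces have dimension $m=d-j\ge2$. If the node is right for $U$, then $\df{\pi',U_j\sigma'}\le\gamma$ for $\gamma=(4+c_j)\delta$. Let $R$ be the maximum norm of $\sigma'$. If $R=0$, create one child with arbitrary unit vectors $e_{j+1},f_{j+1}$ in the complements. It is right, since changing $U_j$ on the complement does not affect $\sigma$.

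If $R>0$, apply Lemma~\ref{lem:first} to $\pi'$. Let $v$ be the first point of $\sigma'$ of norm $r$, and set $e_{j+1}=v/r$. For each $y\in F$, create a child with $f_{j+1}=y/|y|$, or with an arbitrary unit vector of the complement if $y=0$. Some $y$ has $|U_jv-y|=\Oh(\gamma)$, and then $|U_je_{j+1}-f_{j+1}|=\Oh(\gamma/R)$. Compose $U_j$ with a planar rotation inside the complement that takes $U_je_{j+1}$ to $f_{j+1}$. This moves each point of $U_j\sigma$ by $\Oh(\gamma/R)\cdot R=\Oh(\gamma)$, so this child is right.

A node at depth $j$ has $\Oh(n^{\beta_{d-j}})$ children. At depth $d-2$, the orthogonal maps that send each $e_i$ to $f_i$ are free only on a plane. They form two families of the form $\tau_0+\tau_1\cos\theta+\tau_2\sin\theta$, which proves the first claim. For $d=2$, each of the $\Oh(n^{2/3})$ nodes at depth $1$ admits only two orthogonal maps, which proves the second.
\end{proof}

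Together with Lemma~\ref{lem:cover}, the first claim gives the following theorem. By Remark~\ref{rem:discrete}, it also holds for the discrete Fréchet distance.

\begin{theorem}\label{thm:sim}
For every class of similarities of $\reals^d$ with $d\ge3$, the Fréchet distance under transformations can be $(1+\eps)$-approximately decided in $\eOh(n^{2+\beta_3+\dots+\beta_d})$ time. The exponent is $14/5$ for $d=3$, and it is always less than $d$.
\end{theorem}

For the second claim, replace each of the single maps by a member of the class that differs from it by $\Oh(\delta)$ on the frame, and drop the map if there is none. This gives our final result.

\begin{theorem}\label{thm:list}
For every class $\trans$ of similarities of the plane, we can compute in $\Oh(n\log n)$ time a list of $\Oh(n^{2/3})$ maps in $\trans$ with the following property. If some map in $\trans$ is feasible, then some map $\tau$ in the list has $\df{\pi,\tau(\sigma)}=\Oh(\delta)$.
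\end{theorem}

Hence a constant-factor approximation of the ordinary Fréchet distance in time $T(n)$ yields a constant-factor approximate decision under planar rigid motions or similarities in $\Oh(n^{2/3}T(n))$ time. With the near-linear time algorithm announced in~\cite{HWZ26}, this is strongly subquadratic.

\section{Conclusion}

For $(1+\eps)$-approximation in the plane, allowing any class of affine transformations does not raise the exponent of the Fréchet distance. The running time comes from walking around a constant number of convex curves in the space of transformations, for fixed $\eps$, and each of a near-quadratic number of linear tests changes at most twice along each curve.

Several questions remain open. Is near-quadratic time possible for rigid motions in $\reals^3$? It would suffice to cover the feasible motions by polylogarithmically many convex families. What is the right exponent for general affine maps in higher dimensions? Lemma~\ref{lem:linear} holds in every dimension, but Lemma~\ref{lem:affine} uses that a planar rotation has a single degree of freedom.

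Can the dependence on $\Delta$ be removed for the continuous distance? It enters only through Lemma~\ref{lem:lines}. Finally, can a constant-factor approximation under planar rigid motions be found in near-linear time?

\end{document}
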